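# The pq Laplacian on the line and the half-line: uniform singular continuity and exact transport exponents without time averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Teplyaev proved that the self-similar $pq$ Laplacian on $\mathbb Z_+$ has purely singular continuous spectrum for $p\ne1/2$, and left the two-sided case open. We prove that every two-sided operator in the hull has purely singular continuous spectrum, with uniformly Hölder continuous spectral measures. We then determine the growth of all position moments of the quantum evolution, at all large times and up to logarithmic factors. For the half-line, and for the average over the hull, the transport exponents solve explicit pressure equations and are strictly increasing. The method also proves the relation $\beta(\alpha)=D_{1-\alpha}$ predicted by Mantica for Julia matrices, for every $\alpha>0$.

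## 1. Introduction

### The model

Fix $p\in(0,1)\setminus\{1/2\}$ and put $q=1-p$. For a nonzero integer $x=3^mj$ with $3\nmid j$, let $r(x)=p$ if $j\equiv1$ and $r(x)=q$ if $j\equiv 2\pmod 3$.

Let $\Omega\subset\{p,q\}^{\mathbb Z}$ be the set of limit points of $r(\cdot+x)$ as $x\to+\infty$. It is the subshift of the primitive substitution $a\mapsto pqa$, so it is compact and uniquely ergodic. We write $\mathbb E$ for the average over its invariant measure. For $\omega\in\Omega$ put
$$\Delta_\omega f(x)=f(x)-\omega(x)f(x+1)-(1-\omega(x))f(x-1).$$
On the $L^2$ space of its reversible measure, $\Delta_\omega$ is unitarily equivalent, by a multiplication operator, to $I-H_\omega$. Here $H_\omega$ acts on $\ell^2(\mathbb Z)$ by
$$H_\omega u(x)=a(x)u(x+1)+a(x-1)u(x-1),\qquad a(x)=\sqrt{\omega(x)(1-\omega(x+1))},$$
and $\|H_\omega\|\le 1$. The same formulas on $\mathbb Z_+$, with the sequence $r$ and $r(0)=1$, give the Laplacian $\Delta_p\cong I-H_+$ of [CT]. Set
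$$T(z)=\frac{z(z^2-1+pq)}{pq},\qquad b(z)=\frac{z^2-p^2}{pq},\qquad b_n=\prod_{k=0}^{n-1}b\circ T^k, \tag{1}$$
where $T^k$ denotes the $k$th iterate. The decimation polynomial of [CT] is $1-T(1-z)$.

Call a real polynomial $T$ of degree $d\ge2$ a *Cantor polynomial* if $T^{-1}([-1,1])$ consists of $d$ disjoint subintervals of $[-1,1]$. The polynomial (1) is one, since
$$T^{}(z)^2-1=(z^2-1)(z^2-p^2)(z^2-q^2)/(pq)^2.$$
Let $\phi_j$ be the inverse branches of $T$ on $[-1,1]$. For a word $w=w_1\cdots w_n$ of length $|w|=n$, put $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$ and $I_w=\phi_w([-1,1])$. The Julia set is $\Sigma=\bigcap_n\bigcup_{|w|=n}I_w$. Its balanced (equilibrium) measure $\nu$ is given by $\nu(I_w)=d^{-|w|}$. The generalized dimensions of $\nu$ are
$$D_{1-\alpha}=\lim_{\epsilon\to0}\frac{\log\int\nu([E-\epsilon,E+\epsilon])^{-\alpha}\,d\nu(E)}{\alpha\log(1/\epsilon)}.$$

A *Jacobi matrix* is a bounded real symmetric tridiagonal matrix on $\mathbb Z_+$ or $\mathbb Z$ with positive off-diagonal entries. Its position moments are
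$$\mathcal X_\alpha(t;J,\psi)=\sum_x|x|^\alpha\,|(e^{-itJ}\psi)(x)|^2,\qquad\alpha>0.$$
If $\mathcal X_\alpha=t^{\alpha\beta(\alpha)+o(1)}$, then $\beta(\alpha)$ is the *transport exponent*.

### Previous results

Chen and Teplyaev [CT] proved that $H_+$ has purely singular continuous spectrum $\Sigma$. In their Remark 2 they raised the extension to $\mathbb Z$, noting as an obstacle that the density of the reversible measure is not bounded above and below. Mograby, Balu, Okoudjou and Teplyaev [MBOT1, MBOT2] extended the decimation to further operators, obtained singular continuity for certain half-line operators with potentials, and computed the density of states. For a different model, the hull of the Jacobi matrix of $\nu$ for $z^2-\lambda$ with $\lambda>3$, Eichinger, Lukić and Yuditskii [ELY] proved absence of eigenvalues.

On the dynamical side, Mantica [M] predicted $\beta(\alpha)=D_{1-\alpha}$ for *Julia matrices*, the half-line Jacobi matrices with spectral measure $\nu$. Piéchon [P] predicted the same relation for site-averaged moments on quasiperiodic chains. The relevant rigorous results are these.

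- Guarneri and Schulz-Baldes [GS], and Barbaroux and Schulz-Baldes [BS], proved upper bounds for Julia matrices in terms of the dimensions of $\nu$.
- For time-averaged moments, general lower bounds are the Hausdorff dimension of the spectral measure (Guarneri, Combes and Last; see [L]) and its generalized dimension of order $1/(1+\alpha)$ [BGT]. Lower bounds of Piéchon's type for Harper-like operators are in [BGS].
- Exact time-averaged exponents are known for some random models [JS, NX], and in the limit $\alpha\to\infty$ for the Fibonacci Hamiltonian [DGY].
- Upper bounds without time averaging were developed in [DT].

I know of no earlier determination of the whole function $\beta(\alpha)$ for a Julia matrix with Cantor spectrum or for an aperiodic substitution model, with or without time averaging.

### New results

We write $f\asymp g$ if $f/g$ lies between two positive constants. We write $f\approx g$ if $(\log t)^{-C}g\le f\le(\log t)^Cg$ for all sufficiently large $t$.

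For a Jacobi matrix $J$ with spectrum in $\Sigma$, let $M$ be the spectral measure of $\delta_0$ on $\mathbb Z_+$, or the $2\times2$ spectral measure of $(\delta_0,\delta_1)$ on $\mathbb Z$. Call $J$ *admissible* if every $M(I_w)$ is invertible and there are $C>1>\theta>0$ such that, for all words $w,v$, the smallest and largest eigenvalues $\lambda_-,\lambda_+$ of $M(I_w)^{-1}M(I_{wv})$ satisfy
$$\lambda_-\ge C^{-|v|},\qquad |I_v|\sqrt{\lambda_+/\lambda_-}\le C\theta^{|v|}. \tag{2}$$
On the half-line this is just the doubling condition $M(I_{wj})\ge cM(I_w)$.

**Theorem 1.** *Let $T$ be as in (1). Uniformly in $\omega\in\Omega$, words $w$ and letters $j$,*
$$\det M_\omega(I_w)\asymp|I_w|^2,\qquad M_\omega(I_{wj})\ge c\,M_\omega(I_w).$$
*Every $H_\omega$ has purely singular continuous spectrum, equal to $\Sigma$. There are $C,\gamma>0$ such that $\langle\delta_x,\mathbf 1_I(H_\omega)\delta_x\rangle\le C|I|^\gamma$ for all $\omega$, all $x$ and all intervals $I$. The same bound holds for the spectral measure $\mu$ of $(H_+,\delta_0)$. The operators $H_\omega$ and $H_+$ are admissible, with constants depending only on $p$.*

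For $t\ge1$, let $W(t)$ be the set of words $w$ such that $|I_w|\le1/t$ and no proper prefix has this property. The corresponding intervals partition $\Sigma$. For a measure $\eta$ on $\Sigma$ put
$$S_\alpha(t;\eta)=\sum_{w\in W(t)}d^{\alpha|w|}\,\eta(I_w).$$

**Theorem 2.** *Let $T$ be any Cantor polynomial and $J$ a Jacobi matrix with spectrum in $\Sigma$. Let $\psi$ be a unit vector supported in $[-n_0,n_0]$, with spectral measure $\mu_\psi$, and let $\alpha>0$. If $J$ is admissible, then*
$$\mathcal X_\alpha(t;J,\psi)\approx S_\alpha(t;\mu_\psi).$$
*The upper bound holds without admissibility. The constants, including the threshold for $t$, depend only on $T,\alpha,n_0$ and the constants in (2).*

By Theorem 1, this applies to $H_+$ and to every $H_\omega$. To state the resulting exponents, define for $\tau\ge0$
$$P_+(\tau)=\lim_{n\to\infty}\frac1n\log\sum_{T^n(E)=0}\frac{|b_n(E)|}{|(T^n)'(E)|^{1+\tau}},\qquad P_{\rm av}(\tau)=\lim_{n\to\infty}\frac1n\log\sum_{T^n(E)=0}\frac{3^{-n}}{|(T^n)'(E)|^{\tau}}.$$

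**Theorem 3.** *These limits exist. For each $\alpha>0$ there are unique positive numbers $\beta_+(\alpha)$ and $\beta_{\rm av}(\alpha)$ with*
$$P_+(\alpha\beta_+(\alpha))=P_{\rm av}(\alpha\beta_{\rm av}(\alpha))=-\alpha\log3 .$$
*Both are strictly increasing in $\alpha$, and the following hold.*

*(a) $\mathcal X_\alpha(t;H_+,\psi)\approx t^{\alpha\beta_+(\alpha)}$ for every finitely supported $\psi\ne0$.*

*(b) $\mathbb E\,\mathcal X_\alpha(t;H_\omega,\delta_0)\approx t^{\alpha\beta_{\rm av}(\alpha)}$, and $\beta_{\rm av}(\alpha)=D_{1-\alpha}$. In particular $\beta_{\rm av}(1)=\dim_H\Sigma$.*

*(c) Put $\beta_\infty=\log3/\log(\frac1{pq}-1)$. There is $C_p$ such that, for $J=H_+$ and for every $J=H_\omega$,*
$$t^{\alpha\beta_\infty-C_p-o(1)}\le\mathcal X_\alpha(t;J,\delta_0)\le t^{\alpha\beta_\infty+o(1)}.$$

*(d) Put $g(E)=(E^2-p^2)/(3E^2-1+pq)$. The measure $\mu$ is $T$-invariant, ergodic and exact dimensional, and*
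$$\dim\mu=\frac{-\int\log g\,d\mu}{\int\log|T'|\,d\mu}<\inf_{\alpha>0}\beta_+(\alpha).$$

**Corollary 4.** *(a) For every Cantor polynomial, the Julia matrix $J$ satisfies $\mathcal X_\alpha(t;J,\delta_0)\approx t^{\alpha D_{1-\alpha}}$ for all $\alpha>0$. After rescaling, this covers $z^2-\lambda$ for every $\lambda>2$.*

*(b) The discrete Schrödinger operators*
$$\mathcal S_\omega u(x)=u(x+1)+u(x-1)+\frac{\omega(x+1)-\omega(x)}{\sqrt{pq}}\,u(x)$$
*satisfy $\mathbb E\,\mathcal X_\alpha(t;\mathcal S_\omega,\delta_0)\approx t^{\alpha\beta_{\rm av}(\alpha)}$. Their coupling $(q-p)/\sqrt{pq}$ can be any nonzero real number.*

For an individual $\omega$, Theorem 2 determines the moments in terms of the spectral measure. We do not claim that they then follow a single power law.

## 2. The Julia set

Let $T$ be a Cantor polynomial. The letters $c,C$ denote positive constants that may change from line to line.

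The $d-1$ critical points of $T$ lie in the gaps between the intervals $I_j$. So the critical values are real, with modulus at least some $R_1>1$. All zeros of $T$ lie in $[-1,1]$ and $|T(\pm1)|\ge1$. Hence $|T(x)|\ge((|x|+1)/2)^d\ge|x|$ for real $|x|\ge1$, and the critical values of all iterates avoid the disc $\mathbb D_{R_1}=\{|z|<R_1\}$. Every $\phi_w$ therefore extends univalently to $\mathbb D_{R_1}$, and distinct words of equal length give disjoint images.

Fix $R\in(1,R_1)$. Koebe's theorems give the following standard facts.

**(G1)** $|\phi_w'|\asymp|I_w|$ on $\overline{\mathbb D}_R$, and $|I_{uv}|\asymp|I_u||I_v|$. The set $\phi_w(\mathbb D_R)$ contains the $c|I_w|$-neighbourhood of $I_w$.

**(G2)** The children $I_{wj}$ of $I_w$, and the gaps between them, have length at least $c|I_w|$. Hence $|I_w|\ge c^{|w|}$ and $\sum_{|w|=n}|I_w|\le2\theta^n$ for some $\theta<1$. In particular $\Sigma$ has Lebesgue measure zero. For $w\in W(t)$ we have $|I_w|\asymp1/t$ and $|w|\asymp\log(2t)$.

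**(G3)** For $s\in\Sigma$ and $0<\epsilon\le1$ there is $s'\in\Sigma$ with $c\epsilon\le|s-s'|\le\epsilon$.

Write $\|\cdot\|_\Sigma$ for the supremum norm on $\Sigma$ and $\operatorname{Lip}$ for the Lipschitz constant on $\Sigma$. The Green function $\mathcal G$ of $\mathbb C\setminus\Sigma$ satisfies $\mathcal G\circ T=d\,\mathcal G$. The Bernstein–Walsh inequality $|Q|\le\|Q\|_\Sigma e^{\mathcal G\deg Q}$ thus gives, for scalar or vector polynomials,
$$|Q\circ\phi_w|\le C\|Q\|_\Sigma\ \text{ on }\mathbb D_R\qquad\text{if }\deg Q\le d^{|w|}. \tag{3}$$
By (G1) and (G2), a polynomial of degree at most $d^n$ is then bounded by $C\|Q\|_\Sigma$ on the $c^{n+1}$-neighbourhood of $\Sigma$. Cauchy's estimate gives
$$\operatorname{Lip}Q\le N^C\|Q\|_\Sigma\qquad\text{if }\deg Q\le N,\ N\ge2. \tag{4}$$

## 3. Proof of Theorem 1

Here $T$ is as in (1). Put $e_1=\sqrt{\omega(0)}\,\delta_0$ and $e_2=\sqrt{1-\omega(1)}\,\delta_1$. In this section $M_\omega$ denotes the spectral measure of $(e_1,e_2)$. This changes it by a uniformly bounded and invertible diagonal congruence, which affects none of the assertions. Let $G_\omega(z)=\int(s-z)^{-1}dM_\omega(s)$. We have
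$$H_\omega=H_1\oplus H_2+e_1e_2^\top+e_2e_1^\top, \tag{5}$$
where $H_1$ and $H_2$ are the restrictions to $x\le0$ and $x\ge1$.

### 3.1. Renormalization of the matrix measure

This step is spectral decimation in transfer-matrix form. A matrix renormalization of similar type is used in [ELY]. Define
$$N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad\Gamma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad L(z)=I+zN,\quad A(z)=L(z)\Gamma L(z)=\begin{pmatrix}z&1\\z^2-1&z\end{pmatrix},$$
and $\Lambda_a=\operatorname{diag}\big(\sqrt{a/(1-a)},\sqrt{(1-a)/a}\,\big)$. For a formal solution of $H_\omega u=zu$ put
$$U(x)=\begin{pmatrix}\sqrt{\omega(x)}\,u(x)\\ \sqrt{1-\omega(x+1)}\,u(x+1)\end{pmatrix},\qquad V(x)=L(z)^{-1}U(x).$$
Then
$$V(x+1)=\Lambda_{\omega(x+1)}A(z)V(x). \tag{6}$$
Indeed, $A(z)V(x)=(U_2(x),\,zU_2(x)-U_1(x))^\top$. So the first row of (6) follows from the definition of $U$, and the second is the eigenvalue equation at $x+1$.

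Let $A_n=A\Lambda_{r(3^n-1)}A\cdots\Lambda_{r(1)}A$. Then $A_0=A$ and $A_{n+1}=A_n\Lambda_qA_n\Lambda_pA_n$. Multiplying out,
$$\Lambda_qA\Lambda_pA=\begin{pmatrix}(z^2-q)/p&z/p\\z(z^2-1)/q&(z^2-p)/q\end{pmatrix}.$$
So $A_1$ has both diagonal entries equal to $T(z)$, upper right entry $b(z)$, and determinant $1$. Since diagonal matrices commute, induction gives
$$A_n(z)=B_n(z)A(T^nz)B_n(z)^{-1},\qquad B_n=\operatorname{diag}(b_n,1). \tag{7}$$
As $T(\pm p)=\mp1$ and $T(\pm1)=\pm1$, the polynomial $b_n$ vanishes only where $T^n=\pm1$.

For each $\omega\in\Omega$ and $n\ge0$ there are an integer $y\in(-3^n,0]$ and $\omega'\in\Omega$ with
$$\omega(y+3^nk+j)=r(j)\quad(0<j<3^n),\qquad\omega(y+3^nk)=\omega'(k)\quad(k\in\mathbb Z).$$
To see this, write $\omega=\lim r(\cdot+x_i)$ with all $x_i$ congruent modulo $3^n$, and use $r(3^nk)=r(k)$.

By (6) and (7), the sequence $B_n(z)^{-1}V(y+3^nk)$ solves (6) for $\omega'$ at energy $T^nz$. Also $U(0)=X(z)V(y)$, where
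$$X=L\,\Lambda_{r(|y|)}A\cdots\Lambda_{r(1)}A\qquad(X=L\text{ if }y=0).$$

For nonreal $z$, let $U_\pm$ be the vectors $U(0)$ of the solutions that are square summable at $\pm\infty$. The usual formula for the Green function reads
$$G_\omega(z)-N=\frac{U_-U_+^\top}{\det(U_-,U_+)}.$$
Restriction to $y+3^n\mathbb Z$ preserves square summability. Put $F(z)=X(z)B_n(z)L(T^nz)^{-1}$, a real polynomial matrix with determinant $b_n$. For $T^nz\notin\mathbb R$ we obtain
$$G_\omega(z)-N=b_n(z)^{-1}F(z)\big(G_{\omega'}(T^nz)-N\big)F(z)^\top. \tag{8}$$
The right side is holomorphic off $T^{-n}([-1,1])$. Since $n$ is arbitrary and the pair $(e_1,e_2)$ is cyclic, $\sigma(H_\omega)\subset\Sigma$.

Let $|w|=n$ and $s\in(-1,1)$. On $\phi_w(\mathbb D_1)$, the function $z\mapsto(s-T^nz)^{-1}$ has a single pole, with principal part $\phi_w'(s)/(\phi_w(s)-z)$, and $b_n$ has no zero. Stieltjes inversion in (8) therefore gives, for Borel sets $B\subset(-1,1)$,
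$$M_\omega(\phi_wB)=\int_B\frac{\phi_w'(s)}{b_n(\phi_ws)}\,F(\phi_ws)\,dM_{\omega'}(s)\,F(\phi_ws)^\top. \tag{9}$$
The scalar factor is positive, because $b$ and $T'$ have the same sign in the interior of $T^{-1}([-1,1])$.

### 3.2. Two lemmas

**Lemma 5.** *Let $|w|=n$, $E=\phi_w(0)$ and $b_*=|b_n(E)|$. Then $|b_n\circ\phi_w|\le Cb_*$ on $\mathbb D_R$. Moreover $F\circ\phi_w=b_*^{1/2}\,\Xi\,\Phi$, where $\Xi\in SL_2(\mathbb R)$ is constant, $\Phi$ is holomorphic on $\mathbb D_R$, $\|\Phi\|\le C$, and $\Phi(0)=\operatorname{diag}(\pm1,1)$. The constant $C$ depends only on $p$.*

*Proof.* We use variation of parameters, as in subordinacy theory [JL]. Put $K=\operatorname{diag}(b_*^{1/2},b_*^{-1/2})$. Since $A=L\Gamma L$, we can write
$$A_n(z)K=L(z)C_m\cdots L(z)C_1$$
with constant matrices $C_i\in SL_2(\mathbb R)$. Let $X_k(z)=L(z)C_k\cdots L(z)C_1$ and $X_0=I$. The matrix $X(z)K$ is one of these partial products, say $X_l(z)$.

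Put $Y_k(z)=X_k(E)^{-1}X_k(z)$ and $Z_k=C_kX_{k-1}(E)$. From $L(z)=L(E)(I+(z-E)N)$ we get
$$Y_k(z)=\big(I+(z-E)Z_k^{-1}NZ_k\big)Y_{k-1}(z).$$
Since $\det Z_k=1$, we have $Z_k^{-1}NZ_k=\Gamma^{-1}v_kv_k^\top$, where $v_k^\top$ is the first row of $Z_k$. Hence
$$\|Y_k(z)\|\le\exp\Big(|z-E|\sum_{i=1}^m|v_i|^2\Big),\qquad\sum_{i=1}^m|v_i|^2=\operatorname{tr}\Gamma Y_m'(E).$$
By (7) and $T^n(E)=0$, we have $K^{-1}A_n(E)K=\pm\Gamma$. Thus $\Gamma Y_m(z)=\pm K^{-1}A_n(z)K$, which has trace $\pm2T^n(z)$. It follows that
$$\sum_{i=1}^m|v_i|^2=2|(T^n)'(E)|\asymp|I_w|^{-1}.$$
By (G1), all $Y_k$ are uniformly bounded on $\phi_w(\mathbb D_R)$.

The upper right entry of $\Gamma Y_m$ is $\pm b_n/b_*$, which proves the first claim. For the second, take $\Xi=X(E)K$ and
$$\Phi(s)=Y_l(\phi_ws)\operatorname{diag}\big(b_n(\phi_ws)/b_*,\,1\big)L(s)^{-1}.\qquad\square$$

**Lemma 6.** *For each $C_0$ there is $c>0$ with the following property. If $\omega\in\Omega$ and $v:\mathbb D_R\to\mathbb C^2$ is holomorphic with $|v|\le C_0$ and $|v(0)|=1$, then $\int_{(-1,1)}v^*\,dM_\omega\,v\ge c$.*

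*Proof.* Put $h(z)=(1-z^2)v(z)$. The pairs $(\omega,v)$ form a compact set, by Montel's theorem. The moments of $M_\omega$ are continuous in $\omega$, so $\int h^*dM_\omega h$ is continuous in $(\omega,v)$. It suffices to show that this integral is never zero.

Suppose it is zero. Then $dM_\omega\,h=0$, so
$$k(z):=G_\omega(z)h(z)=\int dM_\omega(s)\,\frac{h(z)-h(s)}{s-z}$$
extends holomorphically to $\mathbb D_R$. Let $m_i(z)=\langle e_i,(H_i-z)^{-1}e_i\rangle$. By (5) and the resolvent identity,
$$G_\omega^{-1}=\begin{pmatrix}1/m_1&1\\1&1/m_2\end{pmatrix}.$$
Therefore $k_1/m_1=h_1-k_2$ and $k_2/m_2=h_2-k_1$. Since $h\not\equiv0$, some $k_i\not\equiv0$. The corresponding $m_i$ is then meromorphic on $\mathbb D_R\supset\sigma(H_i)$, so its spectral measure has finite support. This is impossible, because $e_i$ is cyclic for $H_i$ in an infinite-dimensional space. $\square$

### 3.3. The determinant estimate and its consequences

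Insert Lemma 5 in (9), and apply Lemma 6 to $v=\Phi^\top\xi$ for real unit vectors $\xi$. This gives
$$M_\omega(I_w)\ge c|I_w|\;\Xi\Big(\int_{(-1,1)}\Phi\,dM_{\omega'}\Phi^\top\Big)\Xi^\top\ge c|I_w|\,\Xi\,\Xi^\top.$$
Since $\det\Xi=1$, we get $\det M_\omega(I_w)\ge c|I_w|^2$.

For the upper bound, let $\Pi=\mathbf 1_{I_w}(H_\omega)$, let $\Theta$ be the projection onto $\{x\le0\}$, and let $E_0$ be the midpoint of $I_w$. By (5),
$$\Pi\,(e_2e_1^\top-e_1e_2^\top)\,\Pi=\Pi[H_\omega,\Theta]\Pi=\big[(H_\omega-E_0)\Pi,\ \Pi(\Theta-\tfrac12)\Pi\big].$$
The norm of the left side is the area spanned by the real vectors $\Pi e_1$ and $\Pi e_2$, which is $\sqrt{\det M_\omega(I_w)}$. The right side has norm at most $|I_w|/2$. Hence $\det M_\omega(I_w)\asymp|I_w|^2$. In particular $\sigma(H_\omega)=\Sigma$.

The three positive matrices $M_\omega(I_w)^{-1/2}M_\omega(I_{wj})M_\omega(I_w)^{-1/2}$ sum to $I$, and each has determinant at least some $c_0>0$. So all their eigenvalues lie in $[c_0,1-2c_0]$. Iterating,
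$$c_0^{|v|}M_\omega(I_w)\le M_\omega(I_{wv})\le(1-2c_0)^{|v|}M_\omega(I_w). \tag{10}$$
In the notation of (2), $\lambda_-\lambda_+\asymp|I_v|^2$. Therefore $|I_v|\sqrt{\lambda_+/\lambda_-}\asymp\lambda_+\le(1-2c_0)^{|v|}$, and $H_\omega$ is admissible.

By (G2), an interval of length less than $c^n$ meets at most one $I_w$ with $|w|=n$. So (10) gives the Hölder bound at $x=0$, and shifting $\omega$ gives it at every $x$. The spectral measures thus have no atoms and are carried by the null set $\Sigma$. The spectrum is purely singular continuous.

Finally, let $\omega^0=\lim_nr(\cdot+3^n)$. Then $\omega^0(0)=p$ and $\omega^0(x)=r(x)$ for $x\ne0$. Since $r(-x)=1-r(x)$, the absolute value of the $\omega^0$ random walk is the half-line walk. The two walks have the same return probabilities to $0$, and these are the moments of the spectral measures of $\delta_0$. Hence $\mu$ is the spectral measure of $(H_{\omega^0},\delta_0)$, and it inherits (10) and the Hölder bound. $\blacksquare$

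## 4. Proof of Theorem 2

Write $\psi_t=e^{-itJ}\psi$ and $\operatorname{out}(N)=\sum_{|x|>N}|\psi_t(x)|^2$. Throughout, $t$ is large and $D=\lceil B\log t\rceil$, where $B$ is a large constant. The exponents in bounds of the form $t^C$ do not depend on $B$. Note that $S_\alpha(\,\cdot\,;\mu_\psi)\ge1$.

### 4.1. Upper bound

Let $n_1$ be the least integer with $d^{n_1}\ge t^2$, and fix $0\le n\le n_1$. On the disjoint sets $\phi_w(\overline{\mathbb D}_R)$, $|w|=n$, define $f(z)=e^{-itz}$ if $|I_w|\le1/t$ and $f(z)=0$ otherwise. By (G1), $|f|\le C$. Hermite's interpolation formula
$$Q(z)=\frac1{2\pi i}\oint_{|T^n\zeta|=R}f(\zeta)\,\frac{1-(T^nz/T^n\zeta)^D}{\zeta-z}\,d\zeta$$
defines a polynomial of degree less than $Dd^n$. The contour has bounded length and lies at distance at least $c^{n+1}$ from $\Sigma$. By Cauchy's formula, $\|f-Q\|_\Sigma\le t^CR^{-D}$.

The vector $Q(J)\psi$ is supported in $|x|\le2Dd^n$. Hence
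$$\operatorname{out}(2Dd^n)\le\int|e^{-itE}-Q(E)|^2d\mu_\psi\le2\sum_{w\in W(t),\,|w|>n}\mu_\psi(I_w)+t^CR^{-2D}.$$
The sites $|x|>t^2$ contribute $O(1)$ to $\mathcal X_\alpha$, because $|\psi_t(x)|\le\sum_{k\ge|x|-n_0}t^k/k!$. For $B$ large we conclude that
$$\mathcal X_\alpha\le CD^\alpha+\sum_{n=0}^{n_1}(2Dd^{n+1})^\alpha\operatorname{out}(2Dd^n)\le CD^\alpha S_\alpha(t;\mu_\psi).$$

### 4.2. Lower bound

The idea is that on $I_w$ a polynomial of degree $d^{|w|}$ looks like one of degree $O(\log t)$. It therefore cannot follow $e^{-itE}$ once $t|I_w|$ exceeds a power of $\log t$.

Let $M_w(\cdot)=M(I_w)^{-1/2}M(\phi_w(\cdot))M(I_w)^{-1/2}$. This is a measure on $\Sigma$ of total mass $I$. Put $\|f\|_w^2=\int f^*dM_wf$ for scalar or $\mathbb C^2$-valued $f$, as appropriate. Then $\|f\|_w\le\sqrt2\,\|f\|_\Sigma$.

**Lemma 7.** *If $\operatorname{Lip}f\le\ell\,\|f\|_\Sigma$ with $\ell\ge2$, then $\|f\|_w\ge\ell^{-C}\|f\|_\Sigma$ for every $w$.*

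*Proof.* Let $|f|$ attain its maximum at $s_0\in\Sigma\cap I_v$. The extreme eigenvalues of $M_w(I_v)$ are the numbers $\lambda_\pm$ in (2). Comparing $f$ with the constant $f(s_0)$ on $I_v$ gives
$$\|f\|_w\ge\big(\sqrt{\lambda_-}-\ell|I_v|\sqrt{2\lambda_+}\big)\|f\|_\Sigma\ge\sqrt{\lambda_-}\,\big(1-C\ell\theta^{|v|}\big)\|f\|_\Sigma.$$
Choose $|v|=O(\log\ell)$ with $C\ell\theta^{|v|}\le1/2$, and use $\lambda_-\ge C^{-|v|}$. $\square$

**Lemma 8.** *There are constants $C_1,C$, independent of $D$, such that the following holds with $\kappa=D^{C_1}$. For $w\in W(t/\kappa)$ and polynomials $P,Q$ of degree at most $D$,*
$$\|e^{-it\phi_w}P-Q\|_w\ge D^{-C}\|P\|_w.$$

*Proof.* Put $f=e^{-it\phi_w}P-Q$ and $m=\|P\|_\Sigma+\|Q\|_\Sigma$. We first show that $\|f\|_\Sigma\ge cm$.

This is clear if $\|P\|_\Sigma\le m/3$. Otherwise choose $s\in\Sigma$ with $|P(s)|\ge m/3$. Since $t|\phi_w'|\asymp\kappa$, (G3) gives $s'\in\Sigma$ with
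$$|s-s'|\le C/\kappa,\qquad c\le t|\phi_w(s)-\phi_w(s')|\le1.$$
By (4), $|f(s)-f(s')|\ge cm-D^Cm/\kappa$. This is at least $cm/2$ if $C_1$ is large, which proves the claim.

Also $\operatorname{Lip}f\le(C\kappa+D^C)m$. Lemma 7 now gives $\|f\|_w\ge D^{-C}m$, and $\|P\|_w\le\sqrt2\,m$. $\square$

We use the spectral representation of $J$ in $L^2(M)$. By the three-term recurrence, a vector supported in $|x|\le N$ is represented by a polynomial of degree at most $N$, which is $\mathbb C^2$-valued on the whole line. Let $\hat\psi$ represent $\psi$, and let $Q_n$ represent the restriction of $\psi_t$ to $|x|\le d^n$. For $|w|=n$ put
$$P_w=M(I_w)^{1/2}\,\hat\psi\circ\phi_w,\qquad Q_w=M(I_w)^{1/2}\,Q_n\circ\phi_w.$$
Then $\|P_w\|_w^2=\mu_\psi(I_w)$, and
$$\operatorname{out}(d^n)=\|e^{-itE}\hat\psi-Q_n\|^2_{L^2(M)}=\sum_{|w|=n}\|e^{-it\phi_w}P_w-Q_w\|_w^2. \tag{11}$$

Let $w\in W(t/\kappa)$ and $n=|w|$. Then $n\le C\log t$, and $d^n\ge n_0$ for large $t$. Both $\hat\psi$ and $Q_n$ have degree at most $d^n$ and norm at most $1$ in $L^2(M)$. By (4) and Lemma 7 for the empty word, they are bounded by $t^C$ on $\Sigma$. By (3), $P_w$ and $Q_w$ are bounded by $t^C$ on $\mathbb D_R$.

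Their Taylor polynomials of degree $D$ therefore approximate them in $\|\cdot\|_w$ to within $\varepsilon=t^CR^{-D}$. Lemma 8, applied to these Taylor polynomials, gives
$$\|e^{-it\phi_w}P_w-Q_w\|_w^2\ge D^{-C}\mu_\psi(I_w)-9\varepsilon^2.$$
Since $\sum_{w\in W(t/\kappa)}d^{\alpha|w|}\le t^C$, (11) yields, for $B$ large,
$$C\mathcal X_\alpha\ge\sum_{n\ge0}d^{\alpha n}\operatorname{out}(d^n)\ge D^{-C}S_\alpha(t/\kappa;\mu_\psi)-t^{-1}.$$
Each word of $W(t)$ extends a word of $W(t/\kappa)$ by at most $C\log\kappa$ letters. Hence $S_\alpha(t;\mu_\psi)\le\kappa^CS_\alpha(t/\kappa;\mu_\psi)$, and the lower bound follows. $\blacksquare$

## 5. The exponents

### 5.1. A pressure lemma

The weight $g$ vanishes at $\pm p\in\Sigma$, so the theory of Hölder potentials does not apply directly to $\mu$. We use quasi-multiplicativity instead, in the manner of [FL].

**Lemma 9.** *Let $T$ be a Cantor polynomial and $\eta$ a probability measure on $\Sigma$. Assume that, for some fixed $\ell\geq 0$:*

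1. *$\eta(I_{wj})\ge c\,\eta(I_w)$ and $\eta(I_{uv})\le C\eta(I_u)\eta(I_v)$ for all words $u,v,w$ and letters $j$;*
2. *for each nonempty $v$ there is a word $z$ of length $\ell$ with $\eta(I_{uzv})\ge c\,\eta(I_u)\eta(I_v)$ for all $u$.*

*Put $Z_n(\tau)=\sum_{|w|=n}\eta(I_w)|I_w|^\tau$. Then $P(\tau)=\lim\frac1n\log Z_n(\tau)$ exists for $\tau\ge0$. For each $\alpha>0$ there is a unique $\tau(\alpha)>0$ with $P(\tau(\alpha))=-\alpha\log d$. For each fixed word $u$,*
$$S_\alpha(t;\eta|_{I_u})\asymp t^{\tau(\alpha)}\qquad(t\to\infty).$$
*If $T$ has two fixed points in $\Sigma$ with different values of $|T'|$, then $\tau(\alpha)/\alpha$ is strictly increasing.*

*Proof.* Fix $\tau$ and put $a(w)=\eta(I_w)|I_w|^\tau$. By assumption 1 and (G2), $a(wj)\asymp a(w)$, so $Z_{m+1}\asymp Z_m$. Assumptions 1 and 2 and (G1) then give
$$\sum_{|v|=m}a(wv)\asymp a(w)Z_m$$
uniformly in $w$ and $m$. Thus $Z_{n+m}\asymp Z_nZ_m$. By Fekete's lemma, $P$ exists and $Z_n\asymp e^{nP}$.

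Place mass $a(w)/Z_n$ at a point of $\Sigma\cap I_w$ for each $|w|=n$, and take a weak limit. This gives a probability measure $\eta_\tau$ with
$$\eta_\tau(I_w)\asymp\eta(I_w)\,|I_w|^\tau e^{-|w|P(\tau)}. \tag{12}$$

The function $P$ is convex and $P(0)=0$. By (G2), its difference quotients lie between two negative constants. So $\tau(\alpha)$ exists, is unique, and increases strictly with $\alpha$. For $\tau=\tau(\alpha)$ and $w\in W(t)$, (12) reads $d^{\alpha|w|}\eta(I_w)\asymp t^\tau\eta_\tau(I_w)$. Summing over the words that extend $u$ gives the estimate for $S_\alpha$.

For strict monotonicity, fix $\tau>0$. If $E_j$ is the fixed point in $I_j$, then $|I_{j^m}|\asymp|T'(E_j)|^{-m}$. By hypothesis, some $j$ has $|T'(E_j)|^{-\tau}\ne e^{P(\tau)}$. By (12) we can fix $m$ so large that, for every $w$, the two probability vectors
$$x_v=\frac{\eta(I_{wv})}{\eta(I_w)},\qquad y_v=\frac{\eta_\tau(I_{wv})}{\eta_\tau(I_w)}\qquad(|v|=m)$$
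have $y_v/x_v\notin[\frac12,2]$ at $v=j^m$. Since $x_v\ge c^m$, there is $\delta>0$, independent of $w$, with
$$\sum_v\sqrt{x_vy_v}=1-\tfrac12\sum_v(\sqrt{x_v}-\sqrt{y_v})^2\le1-\delta.$$
Iterating $k$ times,
$$Z_{km}(\tau/2)\,e^{-kmP(\tau)/2}\asymp\sum_{|w|=km}\sqrt{\eta(I_w)\eta_\tau(I_w)}\le(1-\delta)^k.$$
So $P(\tau/2)<P(\tau)/2$, and $P$ is not linear on any interval $[0,\tau]$. By convexity, $P(\tau)/\tau$ is strictly increasing. Hence so is $\tau(\alpha)/\alpha$, which equals $\log d\big/\big(-P(\tau)/\tau\big)$ at $\tau=\tau(\alpha)$. $\square$

We also record a consequence of (G1) and (G2). If $\eta(I_{wj})\ge c\,\eta(I_w)$ for all $w,j$, then
$$\eta([E-1/t,E+1/t])\asymp\eta(I_w)\qquad(w\in W(t),\ E\in\Sigma\cap I_w). \tag{13}$$
Indeed, this interval contains $I_w$, and it meets $\Sigma$ only inside an ancestor of $I_w$ a bounded number of generations earlier.

**Proof of Corollary 4(a).** The measure $\nu$ satisfies Lemma 9 with $\ell=0$. By (13),
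$$S_\alpha(t;\nu)\asymp\int\nu([E-1/t,E+1/t])^{-\alpha}\,d\nu(E).$$
So $D_{1-\alpha}$ exists and $\tau(\alpha)=\alpha D_{1-\alpha}$. The Julia matrix is admissible, so Theorem 2 applies. $\square$

### 5.2. Proof of Theorem 3

Label the three branches $-,0,+$ from left to right. The fixed points $0$ and $1$ have multipliers of modulus $\frac1{pq}-1$ and $\frac2{pq}+1$. So the last hypothesis of Lemma 9 holds.

**(a)** For $\omega=\omega^0$ we may take $y=0$ and $\omega'=\omega^0$. The first row of $F$ is then $(b_n,0)$. Since $\mu$ has no atoms, (9) gives
$$\mu(\phi_wB)=\int_Bg_w\,d\mu,\qquad g_w=(b_{|w|}\circ\phi_w)\,\phi_w', \tag{14}$$
for all Borel $B\subset[-1,1]$. The function $g_w$ is positive on $(-1,1)$.

By Lemma 5 and (G1), $|g_w|\le Cg_w(0)$ on $\mathbb D_R$. By Cauchy's estimate there is $k$, independent of $w$, such that $g_w\ge g_w(0)/2$ on $I_{0^k}$. Hence
$$\mu(I_w)\asymp g_w(0),\qquad\mu(I_{uv})\le C\mu(I_u)\mu(I_v),\qquad\mu(I_{u0^kv})\ge c\,\mu(I_u)\mu(I_{0^kv}). \tag{15}$$
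Together with (10), this gives assumption 1 of Lemma 9.

For assumption 2, let $v$ begin with the letter $j$. If $j=\pm$, choose the letter $i$ with $\phi_i(\pm1)=\mp q$. If $j=0$, choose any $i$. In each case $\phi_i(I_j)$ avoids $\pm p$ and $\pm1$. So $g_{0^ki}=(g_{0^k}\circ\phi_i)\,g_i$ is positive on the compact interval $I_j$, and $\mu(I_{0^kiv})\ge c\,\mu(I_v)$. By (15), the word $z=0^ki$ works.

By (15) and (G1), the pressure of $\mu$ is $P_+$. For finitely supported $\psi\neq0$ we have $\mu_\psi=|\hat\psi|^2\mu$, with $\hat\psi$ a nonzero polynomial. Thus $c\,\mu|_{I_u}\le\mu_\psi\le C\mu$ for some word $u$. Theorems 1 and 2 and Lemma 9 now give (a), and the stated properties of $P_+$ and $\beta_+$.

**(b)** Let $\mu_\omega$ be the spectral measure of $(H_\omega,\delta_0)$. We check that $\mathbb E\mu_\omega=\nu$ (compare [MBOT1]).

By (6) and (7), the eigenvalues of the restriction of $H_{\omega^0}$ to $\{1,\dots,3^m-1\}$ are the $3^m-1$ zeros of $b_m$. These form the set $\bigcup_{k<m}T^{-k}\{\pm p\}\subset\Sigma$. A fixed $I_w$ contains $3^{m-|w|}+O(1)$ of them. So the normalized counting measures converge to $\nu$. By unique ergodicity, their moments also converge to those of $\mathbb E\mu_\omega$.

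The constants in Theorem 2 are uniform in $\omega$, so
$$\mathbb E\,\mathcal X_\alpha(t;H_\omega,\delta_0)\approx\mathbb E\,S_\alpha(t;\mu_\omega)=S_\alpha(t;\nu)\asymp t^{\alpha D_{1-\alpha}}.$$
The pressure of $\nu$ is $P_{\rm av}$, so Lemma 9 gives the stated properties of $P_{\rm av}$ and $\beta_{\rm av}$. At $\alpha=1$ the pressure equation is Bowen's equation for $\dim_H\Sigma$.

**(c)** Put $\lambda=\frac1{pq}-1>3$ and $\rho=\frac43(1-pq)>1$. Direct expansion gives
$$T'(x)^2(\rho-x^2)=\lambda^2\rho-9T(x)^2\ge\lambda^2\big(\rho-T(x)^2\big).$$
Telescoping along orbits, $|(T^n)'|\ge c\lambda^n$ on $T^{-n}([-1,1])$. So every $w\in W(t)$ has $|w|\le\log t/\log\lambda+C$. Therefore $S_\alpha\le Ct^{\alpha\beta_\infty}$.

On the other hand, $|T'(0)|=\lambda$, so $W(t)$ contains a word $0^n$ with $n=\log t/\log\lambda+O(1)$. By (10), the spectral measure of $\delta_0$ gives $I_{0^n}$ mass at least $c_0^n$. Therefore $S_\alpha\ge c\,t^{\alpha\beta_\infty-C_p}$ with $C_p=\log(1/c_0)/\log\lambda$. Now apply Theorem 2.

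**(d)** We have $g=b/T'$ and $g_j=g\circ\phi_j$. Summing the residues of $b(z)/(T(z)-s)$ gives $\sum_jg_j(s)=1$. By (14), $\mu$ is invariant.

Assumption 2 of Lemma 9 gives
$$\mu(I_u\cap T^{-|u|-\ell}B)\ge c\,\mu(I_u)\mu(B),$$
first for $B=I_v$ and then for all Borel sets $B$. If $B$ is invariant, it follows that $\mu(B'\cap B)\ge c\,\mu(B')\mu(B)$ for all Borel $B'$. Taking $B'=\Sigma\setminus B$ proves ergodicity.

By (14), $g_j(s)$ is the conditional probability of $I_j$ given $T(E)=s$. The entropy of $\mu$ is therefore $h=-\int\log g\,d\mu$. We have $h<\log3$, because $g=1/3$ at only finitely many points.

Put $\chi=\int\log|T'|\,d\mu$. The Shannon–McMillan–Breiman and Birkhoff theorems, with (G1) and (13), show that the local dimension of $\mu$ equals $h/\chi$ almost everywhere.

Finally, Jensen's inequality gives
$$\log Z_n(\tau)\ge\tau\sum_{|w|=n}\mu(I_w)\log|I_w|=-n\tau\chi+O(1).$$
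Thus $P_+(\tau)\ge-\tau\chi$, and $\beta_+(\alpha)\ge\log3/\chi>h/\chi$ for all $\alpha>0$. $\blacksquare$

### 5.3. Proof of Corollary 4(b)

We use a Darboux factorization. Put
$$\partial u(x)=\sqrt{\omega(x)}\,u(x)-\sqrt{1-\omega(x+1)}\,u(x+1).$$
Then $I-\partial^*\partial=H_\omega$ and $I-\partial\partial^*=\sqrt{pq}\,\mathcal S_\omega=:\tilde H_\omega$. Hence $\sigma(\tilde H_\omega)\subset\Sigma\cup\{1\}=\Sigma$.

Let $\tilde\mu_\omega$ be the spectral measure of $(\tilde H_\omega,\delta_0)$. Shift invariance of $\mathbb E$ gives $\mathbb E\langle\delta_0,(\partial\partial^*)^k\delta_0\rangle=\mathbb E\langle\delta_0,(\partial^*\partial)^k\delta_0\rangle$ for all $k$. So $\mathbb E\tilde\mu_\omega=\nu$. The required upper bound follows from the upper bound of Theorem 2.

For the lower bound, let $\psi=\partial^*\delta_0$. This vector is supported in $\{0,1\}$ and has $\|\psi\|\asymp1$. Its spectral measure for $H_\omega$ is $(1-E)\,d\tilde\mu_\omega(E)$. Since $e^{-itH_\omega}\psi=\partial^*e^{-it\tilde H_\omega}\delta_0$,
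$$\mathcal X_\alpha(t;H_\omega,\psi)\le C\big(1+\mathcal X_\alpha(t;\tilde H_\omega,\delta_0)\big).$$
By Theorems 1 and 2, the average of the left side is $\approx S_\alpha(t;(1-E)\nu)$. By Lemma 9,
$$S_\alpha(t;(1-E)\nu)\ge c\,S_\alpha(t;\nu|_{I_0})\asymp t^{\alpha\beta_{\rm av}(\alpha)}.$$
Rescaling time by $\sqrt{pq}$ completes the proof. $\blacksquare$
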